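# Inference for Low-Rank Models at the Sharp Signal Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inference on an arbitrary linear functional of a large, approximately low-rank matrix coefficient, observed through a fixed design with heteroskedastic noise having four moments. Starting from a crude pilot, we construct one matrix estimator whose linear functionals are asymptotically normal, with a variance that equals the Cramér–Rao bound under homoskedastic Gaussian noise. For an $n\times p$ matrix of rank $O((n+p)^{1/3})$, the smallest nonzero singular value need only dominate $(n+p)^{1/2}$. For ranks up to $\min(n,p)$ divided by a polylogarithmic factor, $(n+p)^{1/2+\epsilon}$ suffices. Eigengaps and the condition number play no role. The functional must satisfy one explicit inequality, which we prove necessary. The results cover staggered treatment adoption.

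## 1. Introduction

Consider the model
$$Y=X\circ\Theta+\mathcal E,$$
where all matrices are $n\times p$, $\circ$ is the entrywise product, and $(X,Y)$ is observed. The coefficient $\Theta$ is close to a matrix $\Theta_0$ of rank $J$ with singular values $\psi_1\ge\dots\ge\psi_J>0$. Put
$$N=n+p,\qquad \psi=\psi_J,\qquad \eta=\Big(\sum_{k\le J}\psi_k^{-2}\Big)^{1/2}\le \sqrt J/\psi .$$
We want a confidence interval for $\langle G,\Theta_0\rangle=\operatorname{tr}(G'\Theta_0)$, for a given matrix $G$.

Chernozhukov, Hansen, Liao and Zhu (2023, Theorem 4.1), henceforth CHLZ, prove asymptotic normality when $G$ is a sparse or dense combination within one row. They require $\psi$ to dominate $N^{3/4}$ times a power of $J$. They also require separated singular values, a controlled condition number, $J=o(N^{1/6})$, and one of three types of design.

Our main result, Theorem 4.1, is the expansion
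$$\langle G,\widehat\Theta-\Theta_0\rangle=\text{a linear statistic with standard deviation }s\;+\;o_P(s)+O_P(\eta\|G\|_F). \tag{1.1}$$
It holds for every $G$, and $\widehat\Theta$ does not depend on $G$. The design may be any bounded matrix that is well conditioned on the tangent space at $\Theta_0$ and admits a crude pilot estimator. With a pilot accurate to $O_P(\sqrt N)$ in operator norm, the signal condition is
$$\psi^2/(N+J^3)\to\infty\qquad\text{or}\qquad \psi\ge N^{1/2+\epsilon}. \tag{1.2}$$
We construct pilots for all the designs in CHLZ and for staggered adoption. The hypotheses of their theorem imply those of ours.

Theorem 4.2 shows that (1.1) cannot be improved. Every locally valid interval has length at least of order $s+\eta\|G\|_F$, and efficient inference is possible exactly when $\eta\|G\|_F=o(s)$. For a typical entry of a well-conditioned matrix with $n\asymp p$, this condition reads $\psi/\sqrt N\to\infty$. The threshold is therefore exact for $J=O(N^{1/3})$, and its exponent is exact for all ranks we allow.

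Three cases remain outside these results. We do not treat $J\gg N^{1/3}$ together with $\psi=N^{1/2+o(1)}$ and $J\eta\not\to0$. We do not claim that $\sqrt N$ is the threshold for typical entries when $n$ and $p$ have different orders. Like CHLZ, we do not allow a vanishing sampling rate.

**The literature**

Under independent uniform sampling, Chen, Fan, Ma and Yan (2019) and Xia and Yuan (2021) reach the scale $\sqrt N$ up to logarithms and powers of the rank and condition number. The former treat entries. The latter treat linear forms, under conditions involving the ratio of the $\ell_1$ and $\ell_2$ norms of $G$. Huang and Gu (2026) treat nonlinear links, also with logarithmic losses. Unlike us, these papers allow vanishing sampling rates. Tangent-space efficiency bounds and one-step estimators for random designs appear in Ma and Xia (2024) and Li, Simchi-Levi and Sun (2026). Choi, Kwon and Liao (2024, 2026) handle group averages under heterogeneous sampling probabilities.

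Nonrandom patterns are studied by Bai and Ng (2021), Xiong and Pelger (2023), Choi and Yuan (2024), and Su and Wang (2025). The closest results concern staggered adoption. Yan and Wainwright (2024) give instance-optimal intervals for entries. Bordino, Berrett and Klopp (2026) give mean squared error bounds for bilinear forms, which are locally minimax up to rank and logarithmic factors. We know of no earlier result that covers all functionals and general fixed designs at the threshold (1.2), or that characterizes the functionals admitting efficient inference.

Several of our tools are borrowed. Fresh subsamples are used in matrix completion by Jain, Netrapalli and Sanghavi (2013). Estimating different nuisance parameters on different folds is the idea of Newey and Robins (2018). Fixed projection weights appear in Fan and Liao (2022) and Choi, Kwon and Liao (2026). The lower bound uses the random-sign mixtures familiar from quadratic functionals (Bickel and Ritov, 1988).

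Throughout, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ are the operator, Frobenius and entrywise norms, and $A^+$ is the pseudoinverse. For a linear map on matrices, $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the operator and Hilbert–Schmidt norms for the Frobenius inner product. Positive constants $c,C$ may change between lines. Limits are taken as $N\to\infty$.

## 2. Estimation Procedure

### 2.1 Low-rank matrices and their coordinates

Write $\Theta=\Theta_0+R$ and $\Theta_0=UDV'$, and let $u_i'$ and $v_j'$ be the rows of $U$ and $V$. The tangent space at $\Theta_0$ is
$$T=\{AV'+UB':A\in\mathbb R^{n\times J},\ B\in\mathbb R^{p\times J}\},$$
with orthogonal projection $P_T$. Define $T_A$ in the same way for any rank-$J$ matrix $A$. The largest leverage is
$$\mu=\max_{i,j}\|P_T(e_ie_j')\|_F^2\asymp\max_i\|u_i\|^2+\max_j\|v_j\|^2 .$$

Given a rank-$J$ pilot $\widetilde\Theta=\widetilde U\widetilde D\widetilde V'$, let $S=T_{\widetilde\Theta}$ and $\Lambda=\widetilde\Theta^+$. Each $\delta\in S$ is the orthogonal sum of three blocks,
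$$\delta_1=(I-\widetilde U\widetilde U')\delta,\qquad \delta_2=\widetilde U\widetilde U'\delta\widetilde V\widetilde V',\qquad \delta_3=\delta(I-\widetilde V\widetilde V').$$
We parametrize the rank-$J$ matrices near the pilot by
$$\Phi(\delta)=(I+\delta_1\Lambda)(\widetilde\Theta+\delta_2)(I+\Lambda\delta_3).$$
For a tuning parameter $\rho$, let $\mathcal B=\{\delta\in S:\max_k\|\delta_k\|\le\rho\}$. The Frobenius projection $\Pi$ onto this convex set clips the singular values of each block at $\rho$.

### 2.2 The estimator

Fix an integer $L\ge1$ and put $K=2\cdot3^L$. Assign the cells $(i,j)$ independently and uniformly to $K$ folds. For a fold $g$ with indicator matrix $1_g$, put $W=X\circ X$ and $W_g=K1_g\circ W$. For a matrix $A$ and a subspace $T^\circ$, define
$$\mathrm{LS}_g(A,T^\circ)=\arg\min_{h\in T^\circ}\sum_{(i,j)\in g}\big[y_{ij}-x_{ij}(A+h)_{ij}\big]^2,\qquad \mathcal T_g(\delta)=\delta+\mathrm{LS}_g(\Phi(\delta),S).$$

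**Algorithm 2.1.** For each fold $f$, carry out Steps 1–3.

**Step 1.** *Pilot.* Compute $\widetilde\Theta$ on one fold other than $f$. Divide the remaining $K-2$ folds into four groups of $(3^L-1)/2$ folds.

**Step 2.** *Four independent copies.* From each group compute an element of $\mathcal B$ by one of two methods.

- *Version A* ($L=1$, so six folds in all). With the group's single fold $g$, iterate $\delta\leftarrow\Pi\mathcal T_g(\delta)$ from $0$ to its fixed point.
- *Version B.* The estimate of depth $0$ is $0$. An estimate of depth $l$ takes three estimates $\delta^{(1)},\delta^{(2)},\delta^{(3)}$ of depth $l-1$, built on disjoint folds, and one further fold $g$. It returns $\Pi\mathcal T_g(\delta_1^{(1)}+\delta_2^{(2)}+\delta_3^{(3)})$. Use depth $L$.

Call the four results $\widehat\delta^{(1)},\dots,\widehat\delta^{(4)}$.

**Step 3.** *Final regression.* Set
$$\check\Theta_f=\Phi\big(\widehat\delta^{(1)}_1+\widehat\delta^{(2)}_2+\widehat\delta^{(3)}_3\big),\qquad \bar T_f=T_{\Phi(\widehat\delta^{(4)})},\qquad \widehat\Theta_f=\check\Theta_f+\mathrm{LS}_f(\check\Theta_f,\bar T_f).$$

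**Step 4.** *Averaging.* Return $\widehat\Theta=K^{-1}\sum_f\widehat\Theta_f$.

For a given $G$, let $\widehat H_f\in\bar T_f$ solve $P_{\bar T_f}(G-W_f\circ\widehat H_f)=0$. The standard error $\widehat s$ is defined by
$$\widehat s^{\,2}=\sum_f\sum_{(i,j)\in f}\widehat H_{f,ij}^2\,x_{ij}^2\,\big(y_{ij}-x_{ij}\check\Theta_{f,ij}\big)^2 .$$

**Remark 2.1.** With probability tending to one, every regression above has a unique solution and the iteration in Version A converges geometrically. Otherwise the estimator may be defined arbitrarily.

## 3. Discussion

This section is informal. The proofs are in the Appendix.

### 3.1 The product remainder

The final regression removes the first-order error of $\check\Theta_f$. What remains is essentially $\langle Q,h_1\Lambda h_3\rangle$, where $\|Q\|_F\lesssim\|G\|_F$ and $h_1,h_3$ are the errors in the first and third blocks. These errors have operator norm of order $\sqrt N$, so a norm bound gives $N\eta\|G\|_F$.

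Call a random matrix $h$ *diffuse* if $E\langle B,h\rangle^2\le C\|B\|_F^2$ for every fixed $B$. If $h_1$ and $h_3$ are independent and diffuse, the same remainder is $O_P(\eta\|G\|_F)$, smaller by a factor of $N$. This is why Step 3 takes each block from a different copy. No entrywise perturbation bound is needed.

### 3.2 Obtaining diffuse errors

The pilot's error need not be diffuse, and Step 2 repairs this. Version A solves an instrumental-variables equation with the fixed instruments $\widetilde U,\widetilde V$. Its leading bias comes from the covariance between row and column errors. A row and a column share only one cell, and this limits the bias to order $J\eta$.

Version B avoids that covariance by taking the blocks from disjoint data at every level. Each level shrinks the non-diffuse part of the error by a factor of order $\rho/\psi$.

## 4. Asymptotic Results

### 4.1 Asymptotic normality

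We treat $X$ and $\Theta$ as fixed. If they are random, we condition on them, and it suffices that the assumptions hold in probability.

**Assumption 4.1 (Noise).** The $\varepsilon_{ij}$ are independent and centered, with $E\varepsilon_{ij}^4\le C$ and $\sigma_{ij}^2:=E\varepsilon_{ij}^2\ge cx_{ij}^2$.

This includes matrix completion, where $\varepsilon_{ij}=0$ whenever $x_{ij}=0$.

**Assumption 4.2 (Design).** $\|X\|_{\max}\le C$, and $\|X\circ B\|_F\ge c\|B\|_F$ for all $B\in T$.

**Assumption 4.3 (Leverage and approximation).** $\mu\log^4N\to0$ and $\|R\|_F\to0$.

Under the usual incoherence bound $\mu\asymp J/\min(n,p)$, this allows every $J=o(\min(n,p)/\log^4N)$.

**Assumption 4.4 (Pilot).** $\sqrt N=o(\rho)$ and $\rho=o(\psi)$. The pilot is computed from $X$ and the outcomes in one fold, and $\|\widetilde\Theta-\Theta_0\|=o_P(\rho)$.

By Weyl's inequality, discarding the singular values of such a pilot below $\rho$ leaves rank exactly $J$ with probability tending to one, and at most doubles its error. We take this as done. Section 5 constructs pilots.

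Let $H\in T$ solve $P_T(G-W\circ H)=0$, and put
$$s^2=\sum_{i,j}\sigma_{ij}^2x_{ij}^2H_{ij}^2 .$$
Then $s\asymp\|H\|_F\asymp\|P_TG\|_F$. For the lower bound on $s$, use $\sum x_{ij}^4H_{ij}^2\ge\|X\circ H\|_F^4/\|H\|_F^2$ and Assumption 4.2.

**Theorem 4.1.** *Let Assumptions 4.1–4.4 hold. Suppose that either*

*(A) $J\eta\to0$ and Version A is used, or*

*(B) $(\rho/\psi)^L\rho\sqrt J=O(1)$ for a fixed $L$ and Version B is used.*

*Then, for every nonrandom sequence $G$,*
$$\langle G,\widehat\Theta-\Theta_0\rangle=\langle H,X\circ\mathcal E\rangle+o_P(s)+O_P(\eta\|G\|_F). \tag{4.1}$$
*If in addition $G\neq0$ and*
$$\eta\|G\|_F=o(\|P_TG\|_F), \tag{4.2}$$
*then $\widehat s/s\to_P1$ and $\langle G,\widehat\Theta-\Theta_0\rangle/\widehat s\to_dN(0,1)$.*

Suppose the pilot has error $O_P(\sqrt N)$, and take $\rho=(\psi\sqrt N)^{1/2}$. Then (A) holds if $\psi^2/(N+J^3)\to\infty$, and (B) holds if $\psi\ge N^{1/2+\epsilon}$ and $L\ge1+2/\epsilon$. These are the conditions (1.2). When $J$ is known, $\psi$ may be replaced in this choice by the pilot's $J$th singular value, because the proof conditions on the pilot. The target may be changed to $\langle G,\Theta\rangle$ whenever $\langle G,R\rangle=o(s)$.

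### 4.2 Efficiency

Let $R=0$ and let the noise be $N(0,\sigma^2)$ on cells with $x_{ij}\ne0$. The Fisher information on $T$ is the operator $B\mapsto\sigma^{-2}P_T(W\circ B)$. The Cramér–Rao bound for $\langle G,\Theta\rangle$ is therefore
$$\sigma^2\langle G,H\rangle=\sigma^2\|X\circ H\|_F^2=s^2,$$
which Theorem 4.1 attains. Known unequal variances, bounded away from zero, reduce to this case by rescaling each cell. With unknown unequal variances the intervals remain valid, but we do not claim that they are efficient.

### 4.3 The role of signal strength

The Cramér–Rao bound ignores the curvature of the set of rank-$J$ matrices. The next theorem shows that the curvature term in (4.1) is unavoidable.

Let $R=0$ and $G_\perp=G-P_TG$. Let $\mathcal N$ be the set of rank-$J$ matrices $A$ with
$$\|A-\Theta\|_F\le\sqrt N,\qquad\|P_{T_A}-P_T\|\le\sqrt\eta,\qquad\|P_{T_A}G_\perp\|_F\le\eta\|G\|_F .$$
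Write $\mathbb P_A$ for the law of the data when the coefficient is $A$.

**Theorem 4.2.** *Let the $\varepsilon_{ij}$ be i.i.d. $N(0,1)$ and let Assumption 4.2 hold. Suppose $\eta\to0$ and $\operatorname{rank}(G)=o(\psi^2)$.*

*(i) If an interval covers $\langle G,A\rangle$ with $\mathbb P_A$-probability at least $0.9$ for every $A\in\mathcal N$, then for large $N$ its length is at least $c(s+\eta\|G\|_F)$ with $\mathbb P_\Theta$-probability at least $1/2$.*

*(ii) Suppose $s>0$ and an estimator satisfies $\widehat\tau=\langle G,\Theta\rangle+\langle H,X\circ\mathcal E\rangle+o_P(s)$ under $\mathbb P_\Theta$. If $\mathbb P_A(\widehat\tau\le\langle G,A\rangle)\to1/2$ uniformly over $A\in\mathcal N$, then (4.2) holds.*

The two theorems match. The conditions of Theorem 4.1 give $\operatorname{rank}(G)\le N=o(\psi^2)$. They also give $\eta\log^4N\to0$, since $\eta^3\le\eta J/\psi^2=o(1/N)$ under (A), and $\eta\le\sqrt N/\psi=O(N^{-1/(2L)})$ under (B).

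Those conditions then hold along every sequence $A\in\mathcal N$. The singular values change by a factor $1+o(1)$, the leverage is at most $2\mu+2\eta$, Assumption 4.2 persists, and the center $\Theta$ serves as a pilot. Moreover,
$$\|P_{T_A}G\|_F=(1+o(1))\|P_TG\|_F+O(\eta\|G\|_F).$$
Thus $s+\eta\|G\|_F$ is the optimal rate on $\mathcal N$, and (4.2) is necessary and sufficient for efficient, asymptotically median-unbiased estimation there.

For example, let $G=e_ie_j'$ with $\psi_1\asymp\psi$ and $\|u_i\|^2+\|v_j\|^2\asymp J/N$. Then (4.2) is equivalent to $\psi/\sqrt N\to\infty$. Theorem 4.2 rules out efficient inference throughout the range $\sqrt J\ll\psi\lesssim\sqrt N$.

## 5. Application to Missing Data and Treatment Effects

### 5.1 Designs and pilots

**Proposition 5.1.** *Let Assumptions 4.1 and 4.3 hold, with $\|X\|_{\max}+\|\Theta\|_{\max}\le C$ and $\sqrt N=o(\psi)$. In cases (i) and (ii) below, Assumption 4.2 holds and there is a pilot with error $O_P(\sqrt N)$. In cases (iii) and (iv), Assumption 4.2 holds and there is a pilot with error $o_P(\psi)$, so that Assumption 4.4 holds for a suitable $\rho$.*

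*(i) Anchors. There are known sets $\mathcal R$ of rows and $\mathcal C$ of columns such that $|x_{ij}|\ge c$ whenever $i\in\mathcal R$ or $j\in\mathcal C$. Also $\sum_{i\in\mathcal R}u_iu_i'\succeq cI$ and $\sum_{j\in\mathcal C}v_jv_j'\succeq cI$. The rest of $X$ is arbitrary.*

*(ii) Independent design. The $x_{ij}^2$ are independent, with $Ex_{ij}^2=m_j\ge c$.*

*(iii) Nearly complete design. $X$ is binary with at most $d$ zeros per row, $\sum_ix_{ij}u_iu_i'\succeq cI$ for all $j$, and*
$$(\psi_1/\psi)\sqrt{nd}\,\max_i\|u_i\|\max_j\|v_j\|\to0 .$$

*(iv) Any identified design. Assumption 4.2 holds and $\sqrt{JN}=o(\psi)$. The matrix $\Theta_0$ lies in a known compact set of matrices of rank at most $J$ on which, uniformly,*
$$\|X\circ(A-\Theta_0)\|_F\ge c\|A-\Theta_0\|_F-o(\psi).$$

The pilots in (i)–(iii) are spectral. The one in (i) adapts the tall–wide construction of Bai and Ng (2021) and uses $J$. The pilot in (iv) is a nonconvex least squares estimator.

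**Corollary 5.2.** *Suppose the hypotheses of Theorem 4.1 of CHLZ hold, with $\|\Theta\|_{\max}$ bounded as their first-step constraint presupposes. Then Assumptions 4.1–4.4, (A) and (4.2) hold for $G=e_ig'$, and $\langle G,R\rangle=o(s)$.*

In designs (i) and (ii), their functionals require only $\psi^2\gg n+Jp+J^3$. An entry with $\|u_i\|^2+\|v_j\|^2\ge cJ/N$ requires only (1.2).

### 5.2 Staggered adoption

Let $\Theta$ be the matrix of mean untreated outcomes, and let $x_{ij}=1$ until unit $i$ is treated. The never-treated units and the periods before the first adoption are natural anchors. If they satisfy the two eigenvalue bounds in (i), the adoption dates are otherwise unrestricted.

Under (1.2), Theorem 4.1 then gives intervals for any weighted average of counterfactual means that satisfies (4.2). For a bilinear form $a'\Theta_0b$ with unit vectors $a$ and $b$, that condition is
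$$\sum_{k\le J}\psi_k^{-2}=o\big(\|U'a\|^2+\|V'b\|^2\big).$$
This covers single cells, unit averages, period averages and cohort averages.

## Appendix: Proofs

### A.1 Preliminaries

Fix $f$. Let $\mathcal F$ be generated by the fold assignment and the noise in the pilot fold. Put $\kappa=\rho/\psi\to0$ and $\mathcal E_g=K1_g\circ X\circ\mathcal E$. Let $\mathcal W$ and $\mathcal W_g$ denote entrywise multiplication by $W$ and $W_g$. For a subspace $T^\circ$, let
$$\mathcal L_g^{T^\circ}=(P_{T^\circ}\mathcal W_gP_{T^\circ})^{-1}P_{T^\circ},$$
the inverse being taken on $T^\circ$, and abbreviate $\mathcal L_g=\mathcal L_g^S$. The normal equations give
$$\mathrm{LS}_g(A,T^\circ)=\mathcal L_g^{T^\circ}\{\mathcal E_g+\mathcal W_g(\Theta_0+R-A)\}. \tag{A.1}$$

**Lemma A.1.** *The following hold on an $\mathcal F$-measurable event of probability tending to one.*

*(i) $\|\Lambda\|\le2/\psi$ and $\|\Lambda\|_F\le2\eta$. Also $\Theta_0=\Phi(\delta^*)$ for some $\delta^*\in S$ with $\max_k\|\delta_k^*\|\le\rho/4$.*

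*(ii) For all $\delta\in\mathcal B$, the matrix $\Phi(\delta)$ has rank $J$ and $\|P_{T_{\Phi(\delta)}}-P_T\|\le C\kappa$.*

*(iii) For every fold $g$, $\|P_T(\mathcal W_g-\mathcal W)P_T\|=o(1)$, and $\|\mathcal L_g^{T_{\Phi(\delta)}}\|\le C$ for all $\delta\in\mathcal B$.*

*Proof.* (i) The bounds on $\Lambda$ follow from Weyl's inequality. Put $\Delta=\Theta_0-\widetilde\Theta$ and $M=\widetilde D+\widetilde U'\Delta\widetilde V$. Then $M$ is invertible, and $M^{-1}\widetilde D$ and $\widetilde DM^{-1}$ have norm at most $2$. Since $\Theta_0$ has rank $J$, it equals $\Theta_0\widetilde VM^{-1}\widetilde U'\Theta_0$. This is $\Phi(\delta^*)$ with
$$\delta_1^*=(I-\widetilde U\widetilde U')\Delta\widetilde VM^{-1}\widetilde D\widetilde V',\qquad \delta_2^*=\widetilde U\widetilde U'\Delta\widetilde V\widetilde V',\qquad \delta_3^*=\widetilde U\widetilde DM^{-1}\widetilde U'\Delta(I-\widetilde V\widetilde V').$$
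Each block has norm at most $2\|\Delta\|=o_P(\rho)$.

(ii) The middle factor of $\Phi(\delta)$ has rank $J$, and the outer factors are invertible. The column space is spanned by $\widetilde U+\delta_1\Lambda\widetilde U$, so its projection is within $C\kappa$ of $\widetilde U\widetilde U'$. The same holds for rows. Since $I-P_{T_A}$ is the tensor product of the complementary column and row projections, $P_{T_{\Phi(\delta)}}$ is within $C\kappa$ of $P_S$. This applies to $\delta^*$ as well.

(iii) We use the matrix Bernstein inequality (Tropp, 2015), as in Recht (2011). A sum $\Xi$ of independent centered self-adjoint $d\times d$ matrices of norm at most $t$ satisfies
$$E\|\Xi\|\le C\big(\|E\Xi^2\|^{1/2}\sqrt{\log d}+t\log d\big).$$
Apply this to
$$P_T(\mathcal W_g-\mathcal W)P_T=\sum_{i,j}(K1_{g,ij}-1)x_{ij}^2\;P_T(e_ie_j')\otimes P_T(e_ie_j').$$
Here $t\le C\mu$ and $\|E\Xi^2\|\le C\mu$, so the expected norm tends to zero. Hence $\mathcal W_g$ is bounded below on $T$. Since $\|\mathcal W_g\|\le C$, part (ii) transfers this bound to every $T_{\Phi(\delta)}$. ∎

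Through Section A.3 we condition on $\mathcal F$ and work on this event. All bounds are uniform over it.

Put $\Gamma(\delta)=\Phi(\delta)-\widetilde\Theta-\delta$. Multiplying out gives
$$\Gamma(\delta)=\delta_1\Lambda\delta_2+\delta_2\Lambda\delta_3+\delta_1\Lambda\delta_3+\delta_1\Lambda\delta_2\Lambda\delta_3 .$$
This is affine in each block, and on $\mathcal B$ each of the three linear parts has norm at most $C\kappa$. By (A.1),
$$\mathcal T_g(\delta)=\delta^*+\mathcal L_g\mathcal E_g+\mathcal L_g\mathcal W_g\{R-\Gamma(\delta)+\Gamma(\delta^*)\}. \tag{A.2}$$

Next let $A_1=I+\delta_1^*\Lambda$, $A_2=\widetilde\Theta+\delta_2^*$ and $A_3=I+\Lambda\delta_3^*$, so that $\Theta_0=A_1A_2A_3$. Put $\Lambda_*=\Lambda A_2\Lambda$, for which $\|\Lambda_*\|_F\le C\eta$. Then $\Phi(\delta^*+h)=\Theta_0+\dot\Phi h+q(h)$, where
$$\begin{aligned}\dot\Phi h&=h_1\Lambda A_2A_3+A_1h_2A_3+A_1A_2\Lambda h_3,\\ q(h)&=h_1\Lambda_*h_3+h_1\Lambda h_2(A_3+\Lambda h_3)+A_1h_2\Lambda h_3.\end{aligned} \tag{A.3}$$
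We have $\|\dot\Phi h-h\|_F\le C\kappa\|h\|_F$. Moreover, $\dot\Phi h_1$ has the form $BV'$ and $\dot\Phi(h_2+h_3)$ has the form $UB'$. In particular, $\dot\Phi$ maps into $T$.

For a random matrix $h$, define
$$[h]=\sup_{\|B\|_F=1}\big(E\langle B,h\rangle^2\big)^{1/2}.$$
Thus $h$ is diffuse when $[h]\le C$. Bounded linear maps, including the block projections, preserve this property, and $[\mathcal E_g]\le C$.

**Lemma A.2.** *For nonrandom $A,B$, and for $h^\circ$ independent of $h$,*
$$E\|AhB\|_F^2\le[h]^2\|A\|_F^2\|B\|_F^2,\qquad E\langle B,hAh^\circ\rangle^2\le[h]^2[h^\circ]^2\|A\|_F^2\|B\|_F^2 .$$

*Proof.* For the first bound, apply the definition to each entry of $AhB$ and sum. For the second, condition on $h^\circ$ to obtain $[h]^2E\|Ah^\circ B'\|_F^2$, and apply the first bound. ∎

**Lemma A.3.** *Let $\mathcal A$ be a nonrandom linear map from $\mathbb R^{n\times p}$ into $S$ with $\|\mathcal A\|\le C$. Then $E\|\mathcal A\mathcal E_g\|\le C\sqrt N$.*

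*Proof.* Truncate the entries of $\mathcal E_g$ at $t=\sqrt N/\log^2N$ and center both parts. The entries of the tail part have variance at most $C/t^2$. Since $\dim S\le JN$, the image of the tail part has expected squared Frobenius norm at most
$$CJN/t^2=CJ\log^4N\le CN.$$
The last step uses $\mu\ge J/N$ and Assumption 4.3.

For the bounded part we use Brailovskaya and van Handel (2024, Corollary 2.7). Let $\Xi$ be a sum of independent centered self-adjoint $d\times d$ matrices of norm at most $t_0$. Let $\sigma^2=\|E\Xi^2\|$, let $v^2$ be the norm of the covariance matrix of the entries of $\Xi$, and let $\Xi_G$ be Gaussian with the same mean and covariance. Then
$$E\|\Xi\|\le E\|\Xi_G\|+C\big(v\sqrt{\log d}+t_0^{1/3}\sigma^{2/3}\log^{2/3}d+t_0\log d\big).$$
Take $\Xi$ to be the self-adjoint dilation of the image of the bounded part. Then $d=N$, $t_0\le Ct$, $v\le C$ and $\sigma^2\le CN$, so the second term is $O(\sqrt N)$. Every bilinear form of $\Xi_G$ in unit vectors is Gaussian with bounded variance. A union bound over a net of the sphere gives $E\|\Xi_G\|\le C\sqrt N$. ∎

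### A.2 The copies are diffuse

**Proposition A.4.** *Under (A) or (B), each copy $\widehat\delta$ from Step 2 has an event $\Omega$, determined by the noise in its own group of folds, such that $P(\Omega)\to1$ and $[(\widehat\delta-\delta^*)1_\Omega]\le C$.*

*Proof under (A).* Let $g$ be the fold used. The operator $\mathcal J=P_S\mathcal W_g\dot\Phi$ on $S$ is within $C\kappa$ of $P_S\mathcal W_gP_S$, so its inverse is bounded. Put $\xi=\mathcal J^{-1}P_S\mathcal E_g$. Then $[\xi]\le C$, and $\max_k\|\xi_k\|=O_P(\sqrt N)$ by Lemma A.3.

*Step 1: the quadratic term.* We show that
$$[\xi_1\Lambda_*\xi_3]\le CJ\eta,\qquad E\|P_S\mathcal W_g(\xi_1\Lambda_*\xi_3)\|_F^2\le CJN\eta^2. \tag{A.4}$$

Let $U^\circ$ and $V^\circ$ each have $J$ orthonormal columns, and let $w$ be a matrix with bounded entries. Compress entrywise multiplication by $w$ between the subspaces $\{BV^{\circ\prime}\}$ and $\{U^\circ B'\}$. The compression has squared Hilbert–Schmidt norm
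$$\sum_{i,j,k,l}w_{ij}^2\,(U^\circ_{il})^2(V^\circ_{jk})^2\le CJ^2. \tag{A.5}$$

Let $P_1$ and $P_3$ be the projections of $S$ onto its first and third blocks. The range of $P_1$ lies in $\{B\widetilde V'\}$, and its complement in $S$ is $\{\widetilde UB'\}$. By (A.5) and the mapping properties of $\dot\Phi$,
$$\|P_1\mathcal O-\mathcal OP_1\|_{HS}\le CJ$$
for $\mathcal O=\mathcal J$. The same bound holds for $\mathcal O=P_S\Sigma P_S$, where $\Sigma$ is the covariance operator of $\mathcal E_g$, because $\Sigma$ is also an entrywise multiplication.

This commutator bound is preserved under adjoints, bounded inverses and products of bounded operators. It therefore holds for $\operatorname{Cov}(\xi)=\mathcal J^{-1}P_S\Sigma P_S(\mathcal J^{-1})^*$. Since $P_1P_3=0$, we obtain $\|P_1\operatorname{Cov}(\xi)P_3\|_{HS}\le CJ$. Cauchy–Schwarz in each entry now gives
$$\|E\,\xi_1\Lambda_*\xi_3\|_F\le\|\Lambda_*\|_F\,\|P_1\operatorname{Cov}(\xi)P_3\|_{HS}\le CJ\eta .$$

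For fixed $B$, the variable $\langle B,\xi_1\Lambda_*\xi_3\rangle$ is a quadratic form in the independent centered entries of $\mathcal E_g$. Its coefficient matrix has Frobenius norm at most $C\|B\|_F\|\Lambda_*\|_F$. Since fourth moments are bounded, its variance is at most $C\eta^2\|B\|_F^2$. Together with the bound on the mean, this proves the first part of (A.4). Summing the variance bound over an orthonormal basis of $S$ proves the second.

*Step 2: the fixed point is interior.* By (A.2), $\Pi\mathcal T_g$ is a contraction of $\mathcal B$ with Frobenius constant $C\kappa\le1/2$. Write its fixed point as $\delta^*+h$, and put $b=h-\xi$. If $\max_k\|\xi_k\|\le\rho/4$, then $\delta^*+\xi\in\mathcal B$, and the contraction property gives
$$\|b\|_F\le2\|\mathcal T_g(\delta^*+\xi)-(\delta^*+\xi)\|_F=2\|\mathcal L_g\mathcal W_g\{R-q(\xi)\}\|_F .$$
The equality uses (A.1) and the definition of $\xi$.

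The last two terms of $q(\xi)$ have Frobenius norm at most $C\rho(\|\Lambda\xi_2\|_F+\|\xi_2\Lambda\|_F)$. By Lemma A.2 and $\xi_2=\widetilde U\widetilde U'\xi\widetilde V\widetilde V'$, this is $O_P(\rho\eta\sqrt J)$, and $\|\xi_2\|_F=O_P(J)$. With (A.4) and $\sqrt N\le\rho$, we obtain
$$\|b\|_F=O_P(1+\rho\eta\sqrt J).$$

Now $\eta\sqrt J\le J\eta\to0$ and $\rho\eta^2\sqrt J\le\kappa J\eta\to0$. Hence, for any fixed $\gamma>0$, the event
$$\Omega=\Big\{\max_k\|\xi_k\|\le\rho/4,\quad\|b\|_F\le\rho/4,\quad\eta(\|b\|_F+\|\xi_2\|_F)\le\gamma\Big\}$$
has probability tending to one. On $\Omega$ the fixed point lies in the interior of $\mathcal B$ relative to $S$, so it is also a fixed point of $\mathcal T_g$. By (A.1),
$$h=\xi+\mathcal J^{-1}P_S\mathcal W_g\{R-q(h)\}\qquad\text{on }\Omega. \tag{A.6}$$

*Step 3: a self-bounding inequality.* Let $m=[h1_\Omega]$, which is finite because $\mathcal B$ is bounded. By (A.3),
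$$q(h)-\xi_1\Lambda_*\xi_3=h_1\Lambda_*b_3+b_1\Lambda_*\xi_3+h_1\Lambda h_2(A_3+\Lambda h_3)+A_1h_2\Lambda h_3 .$$
On $\Omega$, both $\|b\|_F$ and $\|h_2\|_F$ are at most $\gamma/\eta$. The inner product of the last display with a fixed $B$ is therefore bounded in absolute value by
$$\frac{C\gamma}{\eta}\Big(\|B'h_1\Lambda_*\|_F+\|\Lambda_*\xi_3B'\|_F+\|B'h_1\Lambda\|_F+\|\Lambda h_3B'\|_F\Big).$$
By Lemma A.2, the $L^2$ norm of this expression on $\Omega$ is at most $C\gamma(1+m)\|B\|_F$. Then (A.4) and (A.6) give
$$m\le C+CJ\eta+C\gamma(1+m).$$
The constant $C$ does not depend on $\gamma$. Taking $\gamma$ small gives $m\le C$. ∎

*Proof under (B).* We show by induction on $l\le L$ that an estimate of depth $l$ has the form $\delta^*+z+b$, with two properties.

1. $z=\sum_g\mathcal A_g\mathcal E_g$, summed over the folds the estimate uses. Each $\mathcal A_g$ is a linear map into $S$ of norm at most $C$, determined by the noise in those folds other than $g$.
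2. $\|b\|_F\le C(1+\kappa^l\rho\sqrt J)$ on an event that is determined by those folds and has probability tending to one.

For $l=0$, take $z=0$ and $b=-\delta^*$. Each block of $\delta^*$ has rank at most $J$, so property 2 holds.

For the induction step, write $\delta^{(k)}=\delta^*+z^{(k)}+b^{(k)}$ and $\delta=\sum_k\delta^{(k)}_k\in\mathcal B$. Changing one block at a time gives
$$\Gamma(\delta)-\Gamma(\delta^*)=\sum_{k=1}^3\mathcal D_k(\delta^{(k)}-\delta^*)_k ,$$
where $\|\mathcal D_k\|\le C\kappa$ and $\mathcal D_k$ does not involve $\delta^{(k)}$. By (A.2), $\mathcal T_g(\delta)=\delta^*+z+\widetilde b$, with
$$z=\mathcal L_g\mathcal E_g-\mathcal L_g\mathcal W_g\sum_k\mathcal D_kz^{(k)}_k,\qquad \widetilde b=\mathcal L_g\mathcal W_g\Big(R-\sum_k\mathcal D_kb_k^{(k)}\Big).$$
The three inputs use disjoint folds, so $z$ has property 1.

Apply Lemma A.3 to each summand of $z$, conditionally on the other folds. This gives $\max_k\|z_k\|=O_P(\sqrt N)$, so $\delta^*+z\in\mathcal B$ with probability tending to one. On that event, since $\Pi$ is nonexpansive, $b=\Pi\mathcal T_g(\delta)-\delta^*-z$ satisfies
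$$\|b\|_F\le\|\widetilde b\|_F\le C\|R\|_F+C\kappa\max_k\|b^{(k)}\|_F .$$
This proves property 2.

At depth $L$, property 1 gives $[z]\le C$, again by conditioning in each of the boundedly many summands. Property 2 and (B) give $\|b\|_F\le C$ on the associated event. ∎

### A.3 Proof of Theorem 4.1

Let $h^{(a)}=(\widehat\delta^{(a)}-\delta^*)1_{\Omega_a}$ for $a=1,\dots,4$, with $\Omega_a$ from Proposition A.4. These matrices are diffuse, mutually independent, and independent of the noise in fold $f$. We may replace $\widehat\delta^{(a)}$ by $\delta^*+h^{(a)}$, since the two agree with probability tending to one.

*Step 1: the error of $\check\Theta_f$.* For every fixed $B$,
$$E\langle B,\check\Theta_f-\Theta_0\rangle^2\le C\big(\|P_TB\|_F^2+\eta^2\|B\|_F^2\big). \tag{A.7}$$
To see this, put $h=\sum_{k\le3}h_k^{(k)}$, whose three blocks are independent. Since $\dot\Phi$ is bounded and maps into $T$, the term $\langle B,\dot\Phi h\rangle$ has second moment at most $C\|P_TB\|_F^2$. Also
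$$q(h)=h_1\{\Lambda(A_2+h_2)\Lambda\}h_3+h_1\Lambda h_2A_3+A_1h_2\Lambda h_3 .$$
The matrix in braces has Frobenius norm at most $C\eta$. Apply Lemma A.2 to each term, conditioning on $h_2$ in the first. This proves (A.7).

*Step 2: the weights.* Let $H_f=\mathcal L_f^TG$ and $Q=G-\mathcal W_fH_f$. Lemma A.1 gives $\|H_f-H\|_F=o(s)$ and $\|Q\|_F\le C\|G\|_F$. By construction $P_TQ=0$, that is, $U'Q=0$ and $QV=0$.

The column space of $\Phi(\widehat\delta^{(4)})$ is spanned by $(A_1+h_1^{(4)}\Lambda)\widetilde U$, whose singular values are at least one. Since $Q'A_1\widetilde U=0$, the projection of $Q$ on this space has Frobenius norm at most $\|Q'h_1^{(4)}\Lambda\|_F$. The same argument applies to rows. By Lemma A.2,
$$\|P_{\bar T_f}Q\|_F=O_P(\eta\|G\|_F).$$

Write $\bar{\mathcal L}=\mathcal L_f^{\bar T_f}$, so that $\widehat H_f=\bar{\mathcal L}G$. Since $\bar{\mathcal L}\mathcal W_f$ is the identity on $\bar T_f$,
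$$\widehat H_f-H_f=\bar{\mathcal L}Q+(\bar{\mathcal L}\mathcal W_f-I)(H_f-P_{\bar T_f}H_f).$$
The second term has norm at most $C\kappa s$ by Lemma A.1. Put $\widehat Q=G-\mathcal W_f\widehat H_f=Q-\mathcal W_f(\widehat H_f-H_f)$. Then $\|\widehat Q\|_F\le C\|G\|_F$ and
$$\|\widehat H_f-H\|_F+\|P_T\widehat Q\|_F=o_P(s)+O_P(\eta\|G\|_F). \tag{A.8}$$

*Step 3: the expansion.* By (A.1) and the self-adjointness of $\bar{\mathcal L}$,
$$\langle G,\widehat\Theta_f-\Theta_0\rangle=\langle H,\mathcal E_f\rangle+\langle\widehat H_f-H,\mathcal E_f\rangle+\langle\widehat H_f,\mathcal W_fR\rangle+\langle\widehat Q,\check\Theta_f-\Theta_0\rangle .$$
Condition on the fourth copy, which fixes $\widehat H_f$ and $\widehat Q$. By (A.8), each of the last three terms is $o_P(s)+O_P(\eta\|G\|_F)$. For these terms we use, respectively, $[\mathcal E_f]\le C$, $\|R\|_F\to0$, and (A.7). Averaging over $f$ gives (4.1), because $K^{-1}\sum_f\mathcal E_f=X\circ\mathcal E$.

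*Step 4: normality and the standard error.* Since $H\in T$, we have $\max_{i,j}H_{ij}^2\le\mu\|H\|_F^2$. Hence
$$\sum_{i,j}H_{ij}^4x_{ij}^4E\varepsilon_{ij}^4\le C\mu s^4=o(s^4).$$
Lyapunov's theorem gives $\langle H,X\circ\mathcal E\rangle/s\to_dN(0,1)$, and Chebyshev's inequality gives $\|H\circ X\circ\mathcal E\|_F/s\to_P1$. By the triangle inequality,
$$\big|\widehat s-\|H\circ X\circ\mathcal E\|_F\big|\le C\sum_f\Big\{\|(\widehat H_f-H)\circ\mathcal E_f\|_F+\|\widehat H_f\|_F\|R\|_F+\|\widehat H_f\circ(\check\Theta_f-\Theta_0)\|_F\Big\}.$$
Under (4.2), the first two terms are $o_P(s)$ by (A.8). By (A.7), every entry of $\check\Theta_f-\Theta_0$ has second moment at most $C(\mu+\eta^2)\to0$. Conditioning on the fourth copy shows that the third term is also $o_P(s)$. ∎

### A.4 Proof of Theorem 4.2

*The alternatives.* Suppose $G_\perp\ne0$. Take singular value decompositions
$$G_\perp=\sum_{k\le r}q_ka_kb_k',\qquad \Theta=\sum_{l\le J}\psi_lU_lV_l',$$
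where $r\le\operatorname{rank}(G)=o(\psi^2)$. Fix a small constant $\epsilon>0$ and independent random signs $\omega_{kl}$. Define
$$t_{kl}^2=\frac{\epsilon\,q_k}{\psi_l\,\eta\|G_\perp\|_F},\qquad \alpha=\sum_{k,l}\omega_{kl}t_{kl}a_kV_l',\qquad \beta=\sum_{k,l}\omega_{kl}t_{kl}U_lb_k',$$
so that $\sum t_{kl}^4=\epsilon^2$. Put
$$Z=\alpha\Theta^+\beta,\qquad A_\omega=(I+\alpha\Theta^+)\Theta(I+\Theta^+\beta)=\Theta+\alpha+\beta+Z .$$
This matrix has rank $J$, and $\alpha+\beta\in T$. Cauchy–Schwarz and $t_{kl}^2\le\epsilon$ give
$$\|\alpha\|_F^2\le\epsilon\sqrt{rJ},\qquad\|\alpha\Theta^+\|_F^2\le\epsilon\eta\sqrt r/\psi=o(\eta),\qquad\|G_\perp'\alpha\Theta^+\|_F^2\le\epsilon\eta^2\|G\|_F^2,$$
and the analogous bounds hold for $\beta$. The column space of $A_\omega$ is spanned by $U+\alpha\Theta^+U$, and its row space has the analogous form. Hence $A_\omega\in\mathcal N$ for every $\omega$, once $\epsilon$ is small and $N$ is large.

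Direct calculation gives
$$\langle G,Z\rangle=\sum_{k,l}q_kt_{kl}^2/\psi_l=\epsilon\eta\|G_\perp\|_F,\qquad E\langle G,\alpha+\beta\rangle^2\le C\epsilon s^2, \tag{A.9}$$
and
$$E\|Z\|_F^2\le\sum_k\Big(\sum_lt_{kl}^2/\psi_l\Big)^2+\sum_l\psi_l^{-2}\Big(\sum_kt_{kl}^2\Big)^2\le\epsilon^2(\eta^2+r/\psi^2)\to0. \tag{A.10}$$

*Indistinguishability.* Let $\mathbb P_{\rm mix}$ be the average of $\mathbb P_{A_\omega}$ over $\omega$, and let $\bar{\mathbb P}$ be the average of $\mathbb P_{\Theta+\alpha+\beta}$. By (A.10), their total variation distance tends to zero.

Index the pairs $(k,l)$ by $x$ and $y$. The matrices $m_{kl}=a_kV_l'+U_lb_k'$ are orthogonal with norm $\sqrt2$, so the matrix $B_{xy}=\langle m_x,W\circ m_y\rangle$ has bounded operator norm. Put $M_{xy}=t_xt_yB_{xy}$. Using $t_x^2t_y^2\le(t_x^4+t_y^4)/2$, we get $\|M\|_F^2\le C\epsilon^2$. With $\omega^\circ$ an independent copy of $\omega$,
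$$1+\chi^2(\bar{\mathbb P},\mathbb P_\Theta)=E\exp(\omega'M\omega^\circ)\le\det(I-M^2)^{-1/2}\le1+C\epsilon^2 .$$
The first inequality follows by applying $\cosh x\le e^{x^2/2}$ to each sign vector in turn, which replaces it by a standard Gaussian vector. Thus $\mathbb P_{\rm mix}$ is contiguous to $\mathbb P_\Theta$. For small $\epsilon$ and large $N$, their total variation distance is at most $0.1$.

*Part (i).* Suppose first that $\eta\|G_\perp\|_F>C_0s$, for a large constant $C_0$ depending on $\epsilon$. By (A.9) and Chebyshev's inequality,
$$\langle G,A_\omega-\Theta\rangle\ge\epsilon\eta\|G_\perp\|_F/2$$
with probability at least $0.9$. The upper endpoint of the interval therefore exceeds $\langle G,\Theta\rangle$ by at least this amount with probability at least $0.8$ under $\mathbb P_{\rm mix}$, and at least $0.7$ under $\mathbb P_\Theta$. With $\mathbb P_\Theta$-probability at least $0.6$, the interval also contains $\langle G,\Theta\rangle$. This proves the claim, since $\|G\|_F\le\|G_\perp\|_F+Cs$.

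Otherwise $s+\eta\|G\|_F\le Cs$, and we may assume $s>0$. Let $B$ be whichever of $GVV'$ and $UU'G$ has the larger Frobenius norm, normalized to norm one. Put $A=\Theta+\epsilon B$. Then $A$ has rank $J$ and $\|P_{T_A}-P_T\|\le C\epsilon/\psi\le\eta$, so $A\in\mathcal N$. Also $\langle G,A-\Theta\rangle\ge c\epsilon s$, and the total variation distance between $\mathbb P_A$ and $\mathbb P_\Theta$ is at most $C\epsilon$. The same argument applies.

*Part (ii).* The claim is immediate if $G_\perp=0$. Otherwise, contiguity shows that under $\mathbb P_{\rm mix}$,
$$\widehat\tau=\langle G,\Theta\rangle+\langle H,X\circ(Y-X\circ\Theta)\rangle+o_P(s).$$
Substitute $Y=X\circ A_\omega+\mathcal E$. We have $\langle W\circ H,\alpha+\beta\rangle=\langle G,\alpha+\beta\rangle$ by the definition of $H$, and $\langle W\circ H,Z\rangle=o_P(s)$ by (A.10). Hence
$$\widehat\tau-\langle G,A_\omega\rangle=\langle H,X\circ\mathcal E\rangle-\epsilon\eta\|G_\perp\|_F+o_P(s).$$
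The first term on the right is $N(0,s^2)$. The probability that the left side is nonpositive can tend to $1/2$ only if $\eta\|G_\perp\|_F=o(s)$. Since $\eta\to0$, this gives (4.2). ∎

### A.5 Proofs for Section 5

*Proof of Proposition 5.1.* Let $g$ be the pilot fold and put $Y^g=K1_g\circ Y$. The entries of $Y^g-X\circ\Theta$ are independent and centered, with bounded fourth moments. For any matrix $Z$ with independent centered entries, Latała (2005) proves
$$E\|Z\|\le C\Big\{\max_i\Big(\sum_jEZ_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_iEZ_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}EZ_{ij}^4\Big)^{1/4}\Big\}.$$
Therefore, for any fixed matrix $M$ with bounded entries,
$$\|M\circ(Y^g-X\circ\Theta_0)\|=O_P(\sqrt N). \tag{A.11}$$

(i) Subscripts $\mathcal R$ and $\mathcal C$ denote the corresponding submatrices. Any $B\in T$ can be written as $UB_1'+B_2V'$ with $U_{\mathcal R}'B_{2,\mathcal R}=0$, because $U_{\mathcal R}'U_{\mathcal R}$ is invertible. The anchor rows then give $\|B_1\|_F\le C\|X\circ B\|_F$. The anchor columns give $\|B_2\|_F\le C(\|X\circ B\|_F+\|B_1\|_F)$. This proves Assumption 4.2.

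Dividing $Y^g$ by $X$ on the anchor rows and columns gives estimates $\widehat A_{\mathcal R}$ and $\widehat A_{\mathcal C}$ of those submatrices of $\Theta_0$. By (A.11), their errors are $O_P(\sqrt N)$. Let $\widehat U$ hold the top $J$ left singular vectors of $\widehat A_{\mathcal C}$, and put $\Delta=(I-\widehat U\widehat U')\Theta_0$.

The columns $\mathcal C$ of $\Delta$ have operator norm at most twice the error of $\widehat A_{\mathcal C}$. Since $V_{\mathcal C}'V_{\mathcal C}\succeq cI$, it follows that $\|\Delta\|=O_P(\sqrt N)$. Hence $\|\widehat U\widehat U'-UU'\|=o_P(1)$, and $\|\widehat U_{\mathcal R}^+\|=O_P(1)$. The pilot $\widehat U\widehat U_{\mathcal R}^+\widehat A_{\mathcal R}$ has error
$$-\Delta+\widehat U\widehat U_{\mathcal R}^+\big(\Delta_{\mathcal R}+\widehat A_{\mathcal R}-\Theta_{0,\mathcal R}\big),$$
whose operator norm is $O_P(\sqrt N)$.

(ii) The Bernstein argument of Lemma A.1 gives $\|P_T(\mathcal W-E\mathcal W)P_T\|=o_P(1)$, which proves Assumption 4.2. Put $\widehat m_j=n^{-1}\sum_ix_{ij}^2$. Assumption 4.3 implies $\log p=o(n)$, so Hoeffding's inequality gives $\min_j\widehat m_j\ge c/2$ with probability tending to one.

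By (A.11) and Latała's bound for $(W-EW)\circ\Theta_0$,
$$\|X\circ Y^g-\Theta_0\operatorname{diag}(m)\|=O_P(\sqrt N).$$
Also $E\|\Theta_0\operatorname{diag}(m-\widehat m)\|_F^2\le Cp$. So $(X\circ Y^g)\operatorname{diag}(\widehat m)^{-1}$ is a pilot with error $O_P(\sqrt N)$.

(iii) Let $X^c$ be the indicator matrix of the zeros of $X$. Since $n\max_i\|u_i\|^2\ge1$, the hypothesis gives $d\max_j\|v_j\|^2\to0$. Split $B\in T$ into the orthogonal parts $B_1=(I-UU')B$ and $B_2=UU'B$. Then $\|X^c\circ B_1\|_F=o(1)\|B_1\|_F$ and $\|X\circ B_2\|_F\ge c\|B_2\|_F$. Expanding $\|X\circ B\|_F^2$ proves Assumption 4.2.

Take $Y^g$ as the pilot. For unit vectors $a$ and $b$,
$$a'(X^c\circ\Theta_0)b=\sum_l\psi_l(a\circ U_l)'X^c(b\circ V_l)\le\psi_1\|X^c\|\max_i\|u_i\|\max_j\|v_j\| .$$
Since $\|X^c\|\le\sqrt{nd}$, this is $o(\psi)$. Combine this bound with (A.11).

(iv) Minimize $\|Y^g-X\circ A\|_F$ over the given set, and let $\Delta$ be the error of the minimizer. It has rank at most $2J$. Comparison with $\Theta_0$ and (A.11) give
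$$\|X\circ\Delta\|_F^2\le2\langle X\circ(Y^g-X\circ\Theta_0),\Delta\rangle\le O_P(\sqrt{JN})\|\Delta\|_F .$$
The identification condition then yields $\|\Delta\|_F=O_P(\sqrt{JN})+o(\psi)$. ∎

*Proof of Corollary 5.2.* The noise conditions of CHLZ imply Assumption 4.1. Their Assumption 4.6 gives $\psi\gg N^{3/4}J^{5/4}$ and $J^3=o(\min\{\sqrt n,\sqrt p,p/\sqrt n\})$, and hence (A). It also gives $\|R\|_{\max}=o(1/N)$ and $p/\sqrt n=o(\psi)$.

Since $\psi\le C\sqrt{np}$, these conditions imply $p=o(n^2)$ and $n=o(p^2)$. With their incoherence condition, Assumption 4.3 follows. Their condition on $g$ gives $\|P_TG\|_F\ge\|V'g\|\ge cp^{-1/2}$ and $\|g\|_1\le C$. This proves (4.2) and $\langle G,R\rangle=o(s)$.

Their Assumption 4.5 gives $\sum_ix_{ij}^2u_iu_i'\succeq cI$ for every $j$. In their design (a), this forces $|x_{ij}|\ge c$, which is case (i) of Proposition 5.1. In their design (b), it forces $m_j\ge c$, which is case (ii).

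In their design (c), each row's observed set differs from a common set in at most $d_0=o(pJ^{-3-2b})$ places, where $\psi_1/\psi=O(J^b)$. Incoherence and the eigenvalue bound force every column to have at least $cn$ observations. So at most $Cd_0$ columns lie outside the common set, and each row has $d=O(d_0)$ zeros. The quantity in case (iii) is then $O(J^{b+1}\sqrt{d/p})=o(1)$. ∎

## References

Bai, J. and Ng, S. (2021). Matrix completion, counterfactuals, and factor analysis of missing data. *JASA* 116.

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50.

Bordino, A., Berrett, T. B. and Klopp, O. (2026). Estimation of linear functionals in multilayer panels under staggered adoption. arXiv:2607.06330.

Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34; arXiv:2201.05142.

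Chen, Y., Fan, J., Ma, C. and Yan, Y. (2019). Inference and uncertainty quantification for noisy matrix completion. *PNAS* 116.

Chernozhukov, V., Hansen, C., Liao, Y. and Zhu, Y. (2023). Inference for low-rank models. *Ann. Statist.* 51; arXiv:2107.02602.

Choi, J., Kwon, H. and Liao, Y. (2024). Inference for low-rank completion without sample splitting with application to treatment effect estimation. *J. Econometrics* 240.

Choi, J., Kwon, H. and Liao, Y. (2026). Inference for low-rank models without estimating the rank. *JASA* 121.

Choi, J. and Yuan, M. (2024). Matrix completion when missing is not at random and its applications in causal panel data models. *JASA*; arXiv:2308.02364.

Fan, J. and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. *JASA* 117.

Huang, C. and Gu, Y. (2026). From good starts to optimal inference: generalized latent factor models with missingness and implicit regularization. arXiv:2609.11740.

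Jain, P., Netrapalli, P. and Sanghavi, S. (2013). Low-rank matrix completion using alternating minimization. *STOC*.

Latała, R. (2005). Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* 133.

Li, J., Simchi-Levi, D. and Sun, W. W. (2026). LLM evaluation as tensor completion: low rank structure and semiparametric efficiency. arXiv:2604.05460.

Ma, W. and Xia, D. (2024). Statistical inference in tensor completion: optimal uncertainty quantification and statistical-to-computational gaps. arXiv:2410.11225.

Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Recht, B. (2011). A simpler approach to matrix completion. *JMLR* 12.

Su, L. and Wang, F. (2025). Inference for large dimensional factor models under general missing data patterns. *J. Econometrics*.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8.

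Xia, D. and Yuan, M. (2021). Statistical inferences of linear forms for noisy matrix completion. *JRSS B* 83.

Xiong, R. and Pelger, M. (2023). Large dimensional latent factor modeling with missing observations and applications to causal inference. *J. Econometrics* 233.

Yan, Y. and Wainwright, M. J. (2024). Entrywise inference for missing panel data: a simple and instance-optimal approach. arXiv:2401.13665.
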